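\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[An oriented Chv\'atal--Erd\H{o}s theorem]{An oriented Chv\'atal--Erd\H{o}s theorem: Hamilton cycles with boundedly many backward edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chv\'atal--Erd\H{o}s theorem states that an $\alpha$-connected graph on at least three vertices with independence number at most $\alpha$ is Hamiltonian. Gerke, Guo, Gutin, Hao, Veeranonchai and Yeo recently proved that if $\alpha=2$, then every orientation of such a graph has a Hamilton cycle with a bounded number of backward edges. We prove this for all $\alpha$, with the bound $O(\alpha^2\log^4\alpha)$. At least $\alpha$ backward edges may be necessary. The upper bound holds more generally for every Hamiltonian graph with independence number at most $\alpha$. The proof adapts the linkage structures of K\"uhn, Lapinskas, Osthus and Patel from tournaments to arbitrary oriented graphs.
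\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main result}
Suppose that the edges of a graph $G$ have been oriented, and that we traverse a path or cycle of $G$ in a chosen direction. An edge is \emph{forward} if we traverse it from its tail to its head, and \emph{backward} otherwise. If $G$ has a Hamilton cycle, one can ask how close to consistently oriented this cycle can be taken. For example, R\'edei's theorem implies that every orientation of a complete graph on $n\ge3$ vertices has a Hamilton cycle with at most one backward edge.

Gishboliner, Krivelevich and Michaeli~\cite{GKM} studied this question for graphs satisfying Dirac's condition. Confirming their conjecture, Freschi and Lo~\cite{FL} showed that every orientation of an $n$-vertex graph with minimum degree $\delta\ge n/2$ has a Hamilton cycle with at most $n-\delta$ backward edges.

Another classical condition for Hamiltonicity is due to Chv\'atal and Erd\H{o}s~\cite{CE}: the connectivity should be at least the independence number. The corresponding oriented problem was taken up by Gerke, Guo, Gutin, Hao, Veeranonchai and Yeo~\cite{GGG}. They proved that every orientation of a $2$-connected graph with independence number at most two has a Hamilton cycle with at most five backward edges, and they raised the problem for larger independence number. As far as we know, no bound independent of the order of the graph was available for any independence number greater than two. We give such a bound in all cases.

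\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $\alpha\ge2$. If $G$ is an $\alpha$-connected graph with independence number at most $\alpha$, then every orientation of $G$ has a Hamilton cycle with at most $C\alpha^2\log^4\alpha$ backward edges.
\end{thm}

The connectivity assumption cannot be lowered, as $K_{\alpha-1,\alpha}$ is not Hamiltonian. Proposition~\ref{prop:example} shows that $\alpha$ backward edges may be needed, however large $G$ is. So the optimal bound is finite and grows polynomially with $\alpha$. We do not determine its order of magnitude, which we expect to be linear (see Section~\ref{sec:concluding}).

\subsection{Hamiltonian graphs}
Connectivity enters the proof only to provide one Hamilton cycle. Thus Theorem~\ref{thm:main} follows from the Chv\'atal--Erd\H{o}s theorem and the next result.

\begin{thm}\label{thm:ham}
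There is an absolute constant $C$ such that the following holds for all integers $\alpha\ge2$. If $G$ is a Hamiltonian graph with independence number at most $\alpha$, then every orientation of $G$ has a Hamilton cycle with at most $C\alpha^2\log^4\alpha$ backward edges.
\end{thm}

In particular, if $G$ is Hamiltonian, has $n$ vertices and has independence number $o(\sqrt n/\log^2n)$, then every orientation has a Hamilton cycle with $(1-o(1))n$ forward edges. Adding a vertex adjacent to all others does not change the independence number, so we also obtain a version for paths.

\begin{cor}
Let $\alpha\ge2$. If $G$ has a Hamilton path and independence number at most $\alpha$, then every orientation of $G$ has a Hamilton path with at most $C\alpha^2\log^4\alpha$ backward edges.
\end{cor}

\subsection{Related results and methods}
A different directed form of the Chv\'atal--Erd\H{o}s theorem assumes strong connectivity and asks for a consistently oriented Hamilton cycle. We refer to the survey of Jackson and Ordaz~\cite{JO}, and to Ai and Shi~\cite{AS} and Li and Ning~\cite{LN} for recent progress. Such results do not apply here, since our orientation is arbitrary and may be acyclic.

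Our strategy comes from the proof by K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP} of Thomassen's conjecture on edge-disjoint Hamilton cycles in tournaments. They reserve a structure built from dominating sets, cover the other vertices by a few directed paths using the Gallai--Milgram theorem, and join these paths through the reserved structure. Such `linkage structures' were developed further in~\cite{KOT,Pok}. In our setting every edge of the structure may be backward, so its size has to be bounded in terms of $\alpha$ alone. Moreover, the graph has no connectivity to spare.

Spanning linkages in highly connected graphs of bounded independence number, and decompositions into such graphs, appear in the algorithmic work of Jedli\v{c}kov\'a and Kratochv\'il~\cite{JK} and of Fomin, Golovach, Sagunov and Simonov~\cite{FGSS}. Lemmas~\ref{lem:partition} and~\ref{lem:linkage} below are in the same spirit, but are designed to control the orientation as well.

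\subsection{Organization of the paper}
Section~\ref{sec:notation} contains notation and the results we quote, and Section~\ref{sec:sketch} outlines the argument. The lower bound is given in Section~\ref{sec:example}. In Section~\ref{sec:partition} we split an arbitrary graph into well-structured pieces and a small remainder. We build a linkage structure in each piece in Section~\ref{sec:core}, and use it in Section~\ref{sec:linkage} to find spanning linkages with few backward edges. Theorem~\ref{thm:ham} is proved in Section~\ref{sec:proof}. We close with some remarks in Section~\ref{sec:concluding}.

\section{Notation and tools}\label{sec:notation}

All graphs are finite and simple. We write $|G|$ for the number of vertices of $G$ and $\alpha(G)$ for its independence number. For $J\subseteq V(G)$, let $N(J)$ be the set of vertices with a neighbour in $J$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted. A set $S$ \emph{separates} a connected graph $G$ if $G-S$ has at least two components.

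Paths and cycles are those of the underlying graph, and come with a direction of traversal. A path may consist of a single vertex. It is \emph{directed} if all its edges are forward. The first and last vertices of a path $P$ are denoted by $t(P)$ and $h(P)$. Logarithms are to base two, and $[k]:=\{1,\dots,k\}$.

A \emph{connected dominating set} of $G$ is a non-empty set $A\subseteq V(G)$ such that $G[A]$ is connected and every vertex outside $A$ has a neighbour in $A$.

Besides Menger's theorem, we use the following three results.

\begin{thm}[Gallai and Milgram~\cite{GM}]\label{thm:GM}
The vertex set of any orientation of a graph $G$ can be partitioned into at most $\alpha(G)$ directed paths.
\end{thm}

\begin{thm}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{thm:CE}
Let $G$ be a graph with $|G|\ge3$ and $\alpha(G)\le\alpha$. If $G$ is $\alpha$-connected, then it has a Hamilton cycle. If $G$ is $(\alpha+1)$-connected, then any two distinct vertices are the ends of a Hamilton path.
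\end{thm}

\begin{thm}[Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}]\label{thm:CDS}
There is a constant $0<c\le1$ such that every $k$-connected graph on $n$ vertices contains at least $\lfloor ck/\log^2n\rfloor$ pairwise disjoint connected dominating sets.
\end{thm}

We also need two simple facts. The first is due to Duchet and Meyniel~\cite{DM}.

\begin{prop}\label{prop:DM}
Every connected graph $G$ has a connected dominating set with fewer than $2\alpha(G)$ vertices.
\end{prop}
\begin{proof}
Start with a single vertex. While the current set is not dominating, add a vertex at distance two from it, together with the middle vertex of a corresponding path. The first vertex and the vertices chosen at distance two form an independent set.
\end{proof}

\begin{prop}\label{prop:conn}
Suppose that $A_1,\dots,A_t$ are connected dominating sets of $G$ and that each vertex lies in at most $s$ of them. Then $G-S$ is connected whenever $|S|<t/s$.
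\end{prop}
\begin{proof}
Some $A_i$ avoids $S$, and it is a connected dominating set of $G-S$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm:ham}}\label{sec:sketch}

Suppose first that $G$ has a small, highly connected subgraph $H$ in which every vertex of $G$ has many neighbours. We cover $G-V(H)$ by at most $\alpha$ directed paths. The graph induced by $V(H)$ and the ends of these paths is still small and highly connected, so it has many disjoint connected dominating sets. Each of these can join the end of one path to the start of the next. We make all the connections but one in this way. The unused dominating sets keep the rest of $H$ highly connected, so by Theorem~\ref{thm:CE} the last connection can pass through all remaining vertices. Only the edges of the connections can be backward.

In general no such $H$ exists, for two reasons. The graph may have small separating sets. Also, a small set may contain vertices whose neighbourhoods are disjoint and lie outside it, so that raising their degrees is too expensive. We therefore split $G$ into a small set $Y$ and a few highly connected pieces. Each piece has a small `anchor' set in which all vertices of the piece, including those of the anchor itself, have many neighbours. We then extend each anchor to a subgraph $H$ as above.

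It remains to cover $Y$ and to connect the pieces. For this we turn each piece into a clique. The resulting graph is Hamiltonian because $G$ is, and an exchange argument gives a Hamilton cycle which visits each piece at most $\alpha$ times. We keep the edges of this cycle which are not inside a piece, and rebuild it within each piece by the method above.

\section{A lower bound}\label{sec:example}

\begin{prop}\label{prop:example}
For all $\alpha\ge2$ and $n\ge2\alpha$ there is an $\alpha$-connected graph on $n$ vertices with independence number $\alpha$, and an orientation of it, such that every Hamilton cycle has at least $\alpha$ backward edges.
\end{prop}
\begin{proof}
Take disjoint non-empty cliques $S,K_1,\dots,K_\alpha$ with $n$ vertices in total and $|S|=\alpha$. Join every vertex of $S$ to every vertex outside $S$. This graph is $\alpha$-connected and has independence number $\alpha$. Orient all edges between $K_1\cup\dots\cup K_\alpha$ and $S$ towards $S$, and the others arbitrarily. A Hamilton cycle has to enter each $K_i$ from $S$, and it does so along a backward edge.
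\end{proof}

\section{Partitioning a graph into anchored pieces}\label{sec:partition}

\begin{defn}
An \emph{$\ell$-piece} is a pair $(B,D)$, where $B$ is an $\ell$-connected graph, $D\subseteq V(B)$, and every vertex of $B$ has at least $\ell$ neighbours in $D$. We call $D$ the \emph{anchor}.
\end{defn}

The condition applies to the vertices of $D$ too, so $|D|>\ell$. The next lemma covers all but a few vertices of any graph by pieces with small anchors. Edges between different pieces are allowed.

\begin{lem}\label{lem:partition}
Let $a\ge0$ and $\ell\ge1$ be integers, and let $G$ be a graph with $\alpha(G)\le a$. Then there are $m\ge0$, a set $Y\subseteq V(G)$ and $\ell$-pieces $(B_1,D_1),\dots,(B_m,D_m)$ such that the $B_j$ are induced subgraphs of $G$, the sets $Y,V(B_1),\dots,V(B_m)$ partition $V(G)$, and
\begin{enumerate}
\item $|Y|\le4a\ell$;
\item $|D_j|\le5a\ell$ for all $j\in[m]$, and $\sum_j|D_j|\le10a\ell$;
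\item $\sum_j\alpha(B_j)\le2a$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $a$. There is nothing to prove if $G$ has no vertices, so suppose that $a\ge1$ and $|G|\ge1$.

For $i=1,\dots,5\ell$ in turn, let $I_i$ be an independent set of maximum size in $G-(I_1\cup\dots\cup I_{i-1})$. (It is empty if no vertices are left.) Let $D$ be the union of the $I_i$, so $|D|\le5a\ell$. Suppose that $J$ is an independent set disjoint from $D$. Then $(I_i\setminus N(J))\cup J$ is independent, so the choice of $I_i$ gives $|N(J)\cap I_i|\ge|J|$. Hence
\begin{equation}\label{eq:hall}
|N(J)\cap D|\ge5\ell|J|.
\end{equation}

Start with $R:=V(G)$, and apply the following operations in any order for as long as possible.
\begin{itemize}
\item[(O1)] If some $v\in R$ has fewer than $\ell$ neighbours in $D\cap R$, delete $v$ from $R$.
\item[(O2)] If a set of fewer than $\ell$ vertices separates a component of $G[R]$, delete this set from $R$.
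\end{itemize}
Let $X$ be the set of vertices deleted by (O2). Among the vertices deleted by (O1), let $E$ be the set of those in $D$, and $U$ the set of those outside $D$.

\medskip
\noindent\textbf{Claim 1.} \emph{$|X\cup E|\le2a\ell$.}

\smallskip\noindent
Each vertex of $E$ has fewer than $\ell$ neighbours among the vertices of $E$ deleted after it. So $G[E]$ is $\ell$-colourable, and $|E|\le a\ell$.

Call a vertex \emph{retired} if it was deleted by (O1) at a time when it was isolated in $G[R]$. At any time, the retired vertices together with one vertex from each component of $G[R]$ form an independent set. The size of this set is at most $a$. It does not decrease under (O1), and it increases under (O2). So (O2) is applied at most $a$ times, and $|X|\le a\ell$. This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} \emph{$\alpha(G[U])\le a/2$.}

\smallskip\noindent
Let $J\subseteq U$ be independent. When a vertex $v\in J$ was deleted, it had fewer than $\ell$ neighbours in $D\cap R$. All its other neighbours in $D$ had already been deleted, and so lie in $X\cup E$. By~\eqref{eq:hall} and Claim~1,
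\[
5\ell|J|\le|N(J)\cap D|\le\ell|J|+2a\ell .
\]
Thus $|J|\le a/2$, which proves Claim~2.

\medskip
Consider a component $B$ of $G[R]$ at the end of the process. Since (O1) does not apply, each vertex of $B$ has at least $\ell$ neighbours in $D\cap V(B)$. In particular $|B|>\ell$. Since (O2) does not apply, $B$ is $\ell$-connected. So $(B,D\cap V(B))$ is an $\ell$-piece. The anchors of these pieces have at most $5a\ell$ vertices in total. There are no edges between these pieces, so their independence numbers sum to at most $a$.

By Claim~2 we may apply the induction hypothesis to $G[U]$ with $\lfloor a/2\rfloor$ in place of $a$. Add the resulting pieces to those already found, and let $Y$ consist of $X\cup E$ and the resulting leftover set. Then $|Y|\le2a\ell+2a\ell$, the anchors have total size at most $5a\ell+5a\ell$, and the independence numbers sum to at most $a+a$. Each single anchor has size at most $5a\ell$.
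\end{proof}

\section{Finding a small linkage structure}\label{sec:core}

We now fix the parameters for the rest of the paper. Let $c$ be the constant from Theorem~\ref{thm:CDS}, and choose an absolute constant $C_0\ge1$ with $c^2C_0\ge28(27+3\log C_0)^4$. Given an integer $\alpha\ge2$, put
\begin{equation}\label{eq:param}
\ell:=\lceil C_0\alpha\log^4\alpha\rceil,\qquad M:=50\alpha^3\ell^3,\qquad t:=\lfloor c\ell/\log^2M\rfloor .
\end{equation}
We have $\alpha<\ell\le2C_0\alpha^5$. Hence $M\le400C_0^3\alpha^{18}$ and $\log M\le(27+3\log C_0)\log\alpha$. It follows that $c^2\ell\ge28\alpha\log^4M$. In particular $t\ge c\ell/(2\log^2M)$, and so
\begin{equation}\label{eq:t}
\frac{ct}{2\log^2M}\ge7\alpha .
\end{equation}

The anchor of a piece need not induce a connected graph. The next lemma makes it highly connected by adding few vertices. We first do this wastefully, which gives a graph whose order is polynomial in $\alpha$. Theorem~\ref{thm:CDS} then lets us discard most of the added vertices.

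\begin{lem}\label{lem:core}
Let $(B,D)$ be an $\ell$-piece with $\alpha(B)\le\alpha$ and $|D|\le5\alpha\ell$. Then $B$ has a $\lceil t/2\rceil$-connected induced subgraph $H$ such that $D\subseteq V(H)$ and
\[
|H|\le2|D|+2\ell\,\alpha(B).
\]
\end{lem}
\begin{proof}
For each pair of non-adjacent vertices of $D$, use Menger's theorem to choose $\ell$ internally disjoint paths in $B$ between them. By taking shortcuts we may assume that each path is induced, so it has at most $2\alpha$ vertices. Let $H_1$ be the subgraph of $B$ induced by $D$ and the vertices of all these paths. Then
\[
|H_1|\le|D|+\alpha\ell|D|^2\le M .
\]
Moreover, $H_1$ is $\ell$-connected. Indeed, $|H_1|\ge|D|>\ell$. If we delete fewer than $\ell$ vertices, then any two surviving vertices of $D$ are still joined by a path, and every other surviving vertex still has a neighbour in $D$. By Theorem~\ref{thm:CDS}, $H_1$ has disjoint connected dominating sets $A_1,\dots,A_t$.

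Next we partition $D$ into sets $T_1,\dots,T_t$ such that every vertex of $H_1$ has a neighbour in every $T_i$. To do so, assign each vertex of $D$ to one of the $t$ sets, uniformly and independently at random. A given vertex has no neighbour in a given $T_i$ with probability at most $e^{-\ell/t}\le e^{-\log^2M}$. There are at most $Mt\le M^2$ such events, and $M^2e^{-\log^2M}<1$. So a suitable partition exists.

Fix $i\in[t]$. By Proposition~\ref{prop:DM}, the graph $B[A_i]$ has a connected dominating set $A_i'$ with $|A_i'|<2\alpha(B)$. For each $v\in T_i\setminus A_i$, choose a neighbour of $v$ in $A_i$. Let $S_i$ consist of $A_i'$ and these neighbours. Then
\[
S_i\subseteq A_i\qquad\text{and}\qquad|S_i|\le|T_i|+2\alpha(B).
\]
Every vertex of $S_i\cup(T_i\cap A_i)$ lies in $A_i'$ or has a neighbour there, and every vertex of $T_i\setminus A_i$ has a neighbour in $S_i$. So $B[S_i\cup T_i]$ is connected.

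Let $H:=B[D\cup S_1\cup\dots\cup S_t]$. As $t\le\ell$, we have $|H|\le2|D|+2\ell\,\alpha(B)$. Since $H\subseteq H_1$, each $S_i\cup T_i$ is a connected dominating set of $H$. The $S_i$ are pairwise disjoint, as are the $T_i$, so each vertex lies in at most two of these dominating sets. Finally $|H|>\ell\ge t$. Thus $H$ is $\lceil t/2\rceil$-connected by Proposition~\ref{prop:conn}.
\end{proof}

\section{Spanning linkages with few backward edges}\label{sec:linkage}

We can now show that a piece is able to realise any pattern of at most $\alpha$ visits. The set $U$ below will consist of the visits which use only one vertex.

\begin{lem}\label{lem:linkage}
Let $(B,D)$ be an $\ell$-piece with $\alpha(B)\le\alpha$ and $|D|\le5\alpha\ell$, and fix an orientation of $B$. Let $q\ge1$ and $U\subseteq V(B)$ satisfy $q+|U|\le\alpha$. Let $x_1,y_1,\dots,x_q,y_q$ be distinct vertices of $B-U$. Then there are vertex-disjoint paths $P_1,\dots,P_q$ such that
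\begin{enumerate}
\item $P_i$ is a path from $x_i$ to $y_i$ for all $i\in[q]$;
\item $V(P_1)\cup\dots\cup V(P_q)=V(B)\setminus U$;
\item in total the paths have at most $2|D|+2\ell\,\alpha(B)+2\alpha$ backward edges.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be given by Lemma~\ref{lem:core}, and let $S_0:=U\cup\{x_1,y_1,\dots,x_q,y_q\}$. By Theorem~\ref{thm:GM}, the set $V(B)\setminus(V(H)\cup S_0)$ can be partitioned into directed paths $Q_1,\dots,Q_r$, where $0\le r\le\alpha$. Let $S$ consist of $S_0$ and the ends of these paths. Then $|S|\le4\alpha$.

Let $H^*:=B[V(H)\cup S]$. Every vertex of $S$ has at least $\ell$ neighbours in $D\subseteq V(H)$, so $H^*$ is $\lceil t/2\rceil$-connected. Also $|H^*|\le12\alpha\ell+4\alpha\le M$. By Theorem~\ref{thm:CDS} and~\eqref{eq:t}, $H^*$ has $7\alpha$ disjoint connected dominating sets. At least $3\alpha$ of them avoid $S$, and so lie in $V(H)\setminus S$. Call these sets \emph{available}.

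Consider the pairs $(x_i,y_i)$ for $2\le i\le q$, followed by the pairs
\[
(x_1,t(Q_1)),\ (h(Q_1),t(Q_2)),\ \dots,\ (h(Q_{r-1}),t(Q_r)),\ (h(Q_r),y_1).
\]
If $r=0$, replace the displayed list by the single pair $(x_1,y_1)$. There are $q+r\le2\alpha$ pairs altogether, and each consists of two distinct vertices of $S$. Let $(x,y)$ be the last pair.

Assign a different available set to each pair other than $(x,y)$. Both vertices of the pair have a neighbour in the assigned set, and this set induces a connected graph. So we can join the pair by a path whose interior lies in the assigned set. At least $3\alpha-(2\alpha-1)=\alpha+1$ available sets remain unassigned.

Let $H'$ be the subgraph of $B$ induced by $x$, $y$ and all vertices of $V(H)\setminus S$ which lie on none of the paths just chosen. The unassigned available sets are disjoint connected dominating sets of $H'$, and $|H'|\ge\alpha+3$. So $H'$ is $(\alpha+1)$-connected by Proposition~\ref{prop:conn}. By Theorem~\ref{thm:CE}, it has a Hamilton path from $x$ to $y$.

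We have now joined all $q+r$ pairs, by paths whose interiors partition $V(H)\setminus S$. These paths have at most $|H|+2\alpha$ edges in total. Together with $Q_1,\dots,Q_r$ they form paths $P_1,\dots,P_q$ satisfying (i) and (ii). Each $Q_j$ is traversed from $t(Q_j)$ to $h(Q_j)$, so it contributes no backward edge. Hence (iii) follows from the bound on $|H|$ in Lemma~\ref{lem:core}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ham}}\label{sec:proof}

Let $G$ be a Hamiltonian graph with $\alpha(G)\le\alpha$, fix an orientation of $G$, and let $\ell$ be as in~\eqref{eq:param}. Pick a vertex $v$, apply Lemma~\ref{lem:partition} to $G-v$ with $a:=\alpha$, and add $v$ to the leftover set. We obtain $\ell$-pieces $(B_1,D_1),\dots,(B_m,D_m)$ and a non-empty set $Y$ with $|Y|\le4\alpha\ell+1$. By Lemma~\ref{lem:partition}(iii) we have $m\le2\alpha$.

Let $G^+$ be obtained from $G$ by making each $V(B_j)$ into a clique. An edge of $G^+$ is \emph{internal} if both its ends lie in the same $B_j$, and \emph{external} otherwise. Every external edge is an edge of $G$. Since $G\subseteq G^+$, the graph $G^+$ is Hamiltonian. Choose a Hamilton cycle $F$ of $G^+$ with as few external edges as possible, and fix a direction of traversal. Write $u^+$ for the successor of $u$ on $F$.

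\medskip
\noindent\textbf{Claim.} \emph{For each $j\in[m]$, there are at most $\alpha$ vertices $u\in V(B_j)$ with $u^+\notin V(B_j)$.}

\smallskip\noindent
Suppose that there are more. Their successors cannot form an independent set of $G$. So there are distinct $u,w\in V(B_j)$ such that $u^+,w^+\notin V(B_j)$ and $u^+w^+\in E(G)$. Replace the edges $uu^+$ and $ww^+$ of $F$ by $uw$ and $u^+w^+$. This gives another Hamilton cycle of $G^+$, in which the segment from $u^+$ to $w$ is reversed. Both deleted edges are external, while $uw$ is internal. This contradicts the choice of $F$, and proves the claim.

\medskip
Each external edge $uu^+$ of $F$ either has $u\in Y$ or is counted in the claim. So $F$ has at most $|Y|+\alpha m$ external edges.

Fix $j\in[m]$. Since $Y\ne\emptyset$, the claim shows that $F$ meets $V(B_j)$ in at most $\alpha$ maximal subpaths. Let $U$ be the set of vertices which form such a subpath on their own. Let $(x_1,y_1),\dots,(x_q,y_q)$ be the first and last vertices of the other subpaths. Then $q+|U|\le\alpha$, and $q\ge1$ because $|B_j|>\ell>\alpha$. Apply Lemma~\ref{lem:linkage} to $(B_j,D_j)$, and for each $i\in[q]$ replace the subpath of $F$ from $x_i$ to $y_i$ by the path $P_i$ given by the lemma.

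After doing this for every $j\in[m]$, we have a Hamilton cycle of $G$. Its external edges are those of $F$, and each $P_i$ is traversed from $x_i$ to $y_i$. By Lemma~\ref{lem:linkage}(iii) and Lemma~\ref{lem:partition}, its number of backward edges is at most
\begin{align*}
|Y|+\alpha m+\sum_{j=1}^m\bigl(2|D_j|+2\ell\,\alpha(B_j)+2\alpha\bigr)
&\le(4\alpha\ell+1)+2\alpha^2+20\alpha\ell+4\alpha\ell+4\alpha^2\\
&\le35\alpha\ell .
\end{align*}
Since $\ell\le2C_0\alpha\log^4\alpha$, the theorem holds with $C:=70C_0$. \qed

\section{Concluding remarks}\label{sec:concluding}

\subsection{The order of magnitude}
Our upper and lower bounds differ by a factor of order $\alpha\log^4\alpha$. We believe that the lower bound has the correct order.

\begin{conj}
There is a constant $C$ such that every orientation of an $\alpha$-connected graph on at least three vertices with independence number at most $\alpha$ has a Hamilton cycle with at most $C\alpha$ backward edges.
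\end{conj}

The logarithmic factors come from the two applications of Theorem~\ref{thm:CDS}. The quadratic term is harder to avoid. Lemma~\ref{lem:linkage} spends a whole dominating set on each connection, and its last step needs connectivity greater than $\alpha$. For both reasons we must take $\ell$ to be at least linear in $\alpha$, and then the anchors may have order $\alpha^2$.

\subsection{The role of the orientation}
The pieces, their linkage structures and the cycle $F$ depend only on the underlying graph. The orientation is used in one place, namely when we apply Theorem~\ref{thm:GM}. So the proof shows more. Every Hamiltonian graph with independence number at most $\alpha$ has a vertex partition into a set of size $O(\alpha^2\log^4\alpha)$ and at most $2\alpha$ further sets with the following property. However each further set is partitioned into at most $\alpha$ paths, and whichever directions are prescribed for these paths, some Hamilton cycle traverses all of them as prescribed.

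\end{document}
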